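\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cl}{Cl}

\title{Arithmetical graphs with a large critical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal order of the critical group of an
arithmetical graph with a given number of vertices and bounded
edge multiplicities. Apart from a few small cases, we classify
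the arithmetical graphs exceeding two thirds of this maximum
and find the maximal exponent. For trees, we obtain the two
largest orders.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the size of the critical group
of an arithmetical graph. Recall that an \emph{arithmetical
structure} on a connected loopless graph with $n$ vertices and
adjacency matrix $A$ consists of two vectors
$d,r \in \ZZ_{\ge 1}^n$ such that $r$ is primitive and lies in
the kernel of $M = \diag(d) - A$. Its \emph{critical group}
$\Phi$ is the torsion part of the cokernel of $M$.
The basic example is the \emph{Laplacian structure}
$r = (1,\ldots,1)$, where $\vert \Phi \vert$ counts the spanning
trees. On simple graphs, this number is at most $n^{n-2}$ by
Cayley's formula. We ask for the corresponding sharp bound when
all arithmetical structures are admitted.

These notions are due to Lorenzini~\cite{Lo}. They model a
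degenerate curve with $n$ components, where $r$ lists the
multiplicities, $-M$ is the intersection matrix and $\Phi$ is
the component group of the N\'eron model of the Jacobian.
Lorenzini showed that each graph carries only finitely many
arithmetical structures, and Keyes/Reiter~\cite{KeRe} gave
explicit bounds. The largest critical group is known for some
particular series of graphs, such as the bidents~\cite{Bid}.

On the complete graph $K_n$, the arithmetical structures
correspond to the presentations of $1$ as a sum of $n$ unit
fractions, and the star with $n$ leaves behaves similarly.
Archer, Diaz-Lopez, Glass and Louwsma~\cite[Question~22]{ADGL}
asked for the largest order of a critical group on these graphs.
In terms of the sequence
$$
t_1, \, t_2, \, t_3, \, \ldots
\ = \
1, \, 2, \, 6, \, 42, \, 1806, \, \ldots,
\qquad
t_{k+1} \ = \ t_k(t_k+1),
$$
they conjectured the answer $3t_{n-2}^2$ for $n \ge 6$;
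see~\cite[Conj.~24]{ADGL}. The same number occurs in toric
geometry. By work of Averkov, Kasprzyk, Lehmann and
Nill~\cite{AKLN} and of B\"auerle~\cite{Ba}, it is the largest
multiplicity of a Gorenstein fake weighted projective space of
dimension $n-1$. The translation in the proof of
Corollary~\ref{cor:toric} shows that their theorem implies the
conjectured bound for $K_n$. So this particular bound should be
credited to them, although the connection seems not to have been
recorded.

In the present article, we answer the question for arbitrary
graphs and for arbitrary trees, where no equation in unit
fractions is available. Moreover, we describe all critical
groups of order more than two thirds of the maximum.
To our knowledge, the latter is new also for $K_n$ and for fake
weighted projective spaces. We summarize the results for simple
graphs and refer to Theorems~\ref{thm:main} and~\ref{thm:trees}
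for the full statements, the first of which allows multiple edges.

\begin{theorem}
\label{thm:intro}
Let $n \ge 6$ and set $t := t_{n-2}$.
\begin{enumerate}
\item
Every critical group on a connected simple graph with $n$
vertices is of order at most $3t^2$. Up to isomorphism, precisely
one arithmetical structure attains this bound, and it lives
on~$K_n$.
\item
For the graphs in~{\rm (1)} different from $K_n$, the sharp bound
is $3t^2-2t$. This is also the largest exponent of any of the
groups in~{\rm (1)}.
\item
The second largest order of a critical group on $K_n$ is $2t^2$.
\item
On the trees with $n+1$ vertices, the two largest orders of
critical groups are $3t^2$ and $2t^2$. The first one occurs
only on the star.
\end{enumerate}
\end{theorem}

The idea is to add to $M$ the matrix having all entries equal to
one. For $K_n$, this produces a diagonal matrix, which is where the
unit fractions come from. In general, it produces a positive
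definite matrix, and Hadamard's inequality shows that the
normalized vector $r$ still satisfies the product-sum
inequalities known from unit fractions and lattice
simplices~\cite{IzKu,Ni,AKN}.
Section~\ref{sec:basics} provides the background, the extremal
examples and these inequalities.
In Section~\ref{sec:bounding}, we show that a large critical group
forces a vertex that can be contracted, and
Section~\ref{sec:classify} derives the classification from this.
Trees need a second system of inequalities with one variable
fewer, which is established in Section~\ref{sec:trees}.
Section~\ref{sec:appl} contains the consequences for curves and
toric varieties, shows that the number of critical groups grows
doubly exponentially and lists the first values of the bounds.

\tableofcontents

\section{Basics on arithmetical graphs}
\label{sec:basics}

We fix the notation, recall how to contract a vertex and use
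this to construct the extremal examples. Then we prove the
inequalities on which the later sections rely.

\begin{definition}
Let $m \ge 1$ be an integer. An \emph{$m$-graph} is a connected
loopless graph $G$ with vertices $1,\ldots,n$, where $n \ge 2$,
such that any two vertices $i \ne j$ are joined by
$a_{ij} \le m$ edges. We write $G = mK_n$ if $a_{ij} = m$ holds
for all $i \ne j$. An \emph{arithmetical $m$-graph} is an
$m$-graph together with $d,r \in \ZZ_{\ge 1}^n$ satisfying
$$
\gcd(r_1,\ldots,r_n) \ = \ 1,
\qquad\qquad
d_ir_i \ = \ \sum_{j \ne i} a_{ij}r_j,
\quad i = 1,\ldots,n.
$$
We denote by $M$ the matrix with diagonal entries $d_i$ and
further entries $-a_{ij}$, and by $\Phi$ the torsion part of
$\coker(M)$. Finally, we define numbers $t_k = t_k(m)$ by
$$
t_1 \ := \ m,
\qquad\qquad
t_{k+1} \ := \ t_k(t_k+1).
$$
\end{definition}

The following facts are well known; see~\cite{Lo}.

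\begin{lemma}
\label{lem:adj}
The matrix $M$ is positive semidefinite with kernel $\RR r$, its
proper principal submatrices are positive definite, and its
adjugate is $\adj(M) = \vert \Phi \vert \, rr^{\top}$.
\end{lemma}

\begin{proof}
As $G$ is connected and $r$ has no zero entry, the first two
statements follow from
$$
x^{\top} M x
\ = \
\sum_{i<j} a_{ij}r_ir_j
\left( \frac{x_i}{r_i} - \frac{x_j}{r_j} \right)^2 .
$$
Consequently, $\adj(M) = c \, rr^{\top}$ holds with $c > 0$.
Since $r$ is primitive, $c$ is the greatest common divisor of the
minors of size $n-1$ of $M$, which equals $\vert \Phi \vert$.
\end{proof}

The next operation mirrors the contraction of a $(-1)$-curve.
It goes back to~\cite{Lo}; see~\cite{KeRe,DiLo} for more general
versions.

\begin{construction}[Contracting a vertex]
\label{constr:contract}
Let $G$ be an $m$-graph with $n \ge 3$ vertices and $v$ a vertex.
Define a graph $G'$ on the remaining vertices by
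$$
a_{ij}' \ := \ a_{ij} + a_{vi}a_{vj}.
$$
Then $G'$ is an $m'$-graph for $m' := m(m+1)$, and we have
$t_k(m') = t_{k+1}(m)$. The arithmetical structures on $G$ with
$d_v = 1$ correspond bijectively to the arithmetical structures
on $G'$ via
$$
d_i' \ = \ d_i - a_{vi}^2,
\qquad
r_i' \ = \ r_i,
\qquad
r_v \ = \ \sum_{i \ne v} a_{vi}r_i'.
$$
Corresponding structures have isomorphic critical groups, because
clearing the $v$-th row and column of $M$ by means of the entry
$d_v = 1$ leaves us with the matrix $M'$.
\end{construction}

\begin{example}
\label{ex:triangle}
Consider the Laplacian structure on a graph with three vertices
and edge multiplicities $a,b,c$. The entries of $M$ have the
greatest common divisor $g = \gcd(a,b,c)$. Thus,
Lemma~\ref{lem:adj} gives
$$
\vert \Phi \vert \ = \ ab+bc+ca,
\qquad\qquad
\Phi \ \cong \ \ZZ/g\ZZ \times \ZZ/(\vert \Phi \vert/g)\ZZ .
$$
\end{example}

\begin{construction}[The extremal examples]
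\label{constr:extremal}
Let $n \ge 4$ and $t := t_{n-2}$. Contracting successively the
vertices $1,\ldots,n-3$ turns $mK_n$ into $tK_3$. If we first
remove one edge between the last two vertices, we arrive at the
multiplicities $t,t,t-1$. Hence, prescribing the last three
entries of $r$ defines the following arithmetical $m$-graphs:
$$
\begin{array}{c|c|c|c}
& G & (r_{n-2},r_{n-1},r_n) & \vert \Phi \vert
\\ \hline
\Gamma_1 & mK_n & (1,1,1) & 3t^2
\\
\Gamma_2 & mK_n \text{ minus one edge} & (1,1,1) & 3t^2-2t
\\
\Gamma_3 & mK_n & (2,1,1) & 2t^2
\end{array}
$$
By Example~\ref{ex:triangle}, the critical group of $\Gamma_1$ is
$\ZZ/t\ZZ \times \ZZ/3t\ZZ$ and that of $\Gamma_2$ is cyclic.
For $\Gamma_3$, the structure on $tK_3$ has $d = (t,3t,3t)$ and
Lemma~\ref{lem:adj} yields the order. Similarly, the Laplacian
structure on $t_{n-3}K_4$ defines a structure $\Gamma_4$ on $mK_n$
with $\vert \Phi \vert = 16t_{n-3}^3$.
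\end{construction}

\begin{example}
For $m=1$ and $n=6$, both $\Gamma_1$ and $\Gamma_2$ have
$r = (63,42,18,1,1,1)$. The vectors $d$ are $(1,2,6,125,125,125)$
and $(1,2,6,125,124,124)$, and the critical groups are of order
$5292$ and $5208$.
\end{example}

Given $y \in \RR^n$, we write $P_k := y_1 \cdots y_k$ for the
initial products and $T_k := y_{k+1} + \ldots + y_n$ for the tail
sums. Recall \emph{Hadamard's inequality}: the determinant of a
positive definite matrix is at most the product of its diagonal
entries.

\begin{proposition}
\label{prop:prodsum}
Consider an arithmetical $m$-graph with $n \ge 3$ vertices. Set
$S := r_1 + \ldots + r_n$ and $y_i := r_i/(mS)$. Then
$y_1 + \ldots + y_n = 1/m$ holds and we have
\begin{enumerate}
\item
$d_i + m \le 1/y_i$ for $i = 1,\ldots,n$,
\item
$P_k \le mT_k$ for $k = 1,\ldots,n-1$,
\item
$r_{n-1}r_n \vert \Phi \vert \le m/P_{n-2}$.
\end{enumerate}
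\end{proposition}

\begin{proof}
Assertion~(1) is the estimate $d_ir_i \le m(S-r_i)$.
We show~(2). Let $M_k$ be the upper left $k \times k$ block of $M$
and write $\one$ for a column having all entries equal to one. Set
$$
\bar r := (r_1,\ldots,r_k)^{\top},
\qquad
\sigma := r_1 + \ldots + r_k,
\qquad
R := S - \sigma.
$$
From $Mr = 0$ we infer
$$
\bar r^{\top} M_k \bar r
\ = \
\sum_{i \le k < j} a_{ij}r_ir_j
\ \le \
m \sigma R.
$$
As $M_k$ is positive definite, the Cauchy--Schwarz inequality gives
$\sigma^2 \le (\bar r^{\top} M_k \bar r)(\one^{\top} M_k^{-1} \one)$.
Hence $m \one^{\top} M_k^{-1} \one \ge \sigma/R$.
Since $\det(M_k)$ is a positive integer, we conclude
$$
\det(M_k + m \one\one^{\top})
\ = \
\det(M_k) \, (1 + m \one^{\top} M_k^{-1} \one)
\ \ge \
\frac{S}{R}
\ = \
\frac{1}{mT_k}.
$$
The matrix on the left is positive definite with diagonal entries
$d_i+m$. By Hadamard's inequality and~(1), its determinant is at
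most $1/P_k$. This proves~(2).

For~(3), note that $M + m\one\one^{\top}$ is positive definite due
to $\one^{\top} r \ne 0$. Thus, Lemma~\ref{lem:adj} and Hadamard's
inequality yield
$$
m \vert \Phi \vert S^2
\ = \
m \one^{\top} \adj(M) \one
\ = \
\det(M + m\one\one^{\top})
\ \le \
\frac{1}{P_n}
\ = \
\frac{m^2S^2}{r_{n-1}r_nP_{n-2}}.
\qedhere
$$
\end{proof}

\begin{corollary}
\label{cor:three}
An arithmetical $m$-graph with three vertices satisfies
$\vert \Phi \vert \le 3m^2$. If $\vert \Phi \vert > 2m^2$ holds,
then the structure is the Laplacian one.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:prodsum}~(3) says
$\vert \Phi \vert \le m^2(1/(r_1r_2) + 1/(r_1r_3) + 1/(r_2r_3))$.
The sum is at most three, and at most two as soon as some $r_i$
exceeds one.
\end{proof}

\section{Bounding the non-contractible case}
\label{sec:bounding}

We treat the arithmetical graphs for which a vertex of maximal
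multiplicity cannot be contracted. The aim of the section is the
following estimate. The condition $t_{n-3} \ge 6$ appearing there
excludes only the cases $n=4$, $m \le 5$ and $n=5$, $m=1$.

\begin{theorem}
\label{thm:reduced}
Consider an arithmetical $m$-graph with $n \ge 4$ vertices,
numbered such that $r_1 \ge \ldots \ge r_n$.
If $t_{n-3} \ge 6$ and $d_1 \ge 2$ hold, then we have
$\vert \Phi \vert \le 2t_{n-2}^2$.
\end{theorem}

Proposition~\ref{prop:prodsum} turns this into a minimization
problem on the following set.

\begin{definition}
For $n \ge 4$, let $Y(n,m)$ be the set of all $y \in \RR^n$ with
$y_1 \ge \ldots \ge y_n \ge 0$ and $y_1 + \ldots + y_n = 1/m$ that
satisfy
$$
(C_1) \quad y_1 \le \frac{1}{m+2},
\qquad\qquad
(C_k) \quad P_k \le mT_k, \quad k = 2,\ldots,n-3.
$$
\end{definition}

\begin{construction}
\label{constr:greedy}
Set $g_1 := 1/(m+2)$ and, if $m=1$, set $g_2 := 1/3$.
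Define all further $g_k$ recursively by
$g_1 \cdots g_k = m(1/m - g_1 - \ldots - g_k)$.
Define $u_l$ for $l \ge 0$ by $1/u_l = 1/m - g_1 - \ldots - g_l$.
The first values are
$$
\begin{array}{ll}
m = 1: &
u_0 = 1, \quad u_1 = \frac{3}{2}, \quad u_2 = 3, \quad u_3 = 30,
\\[1ex]
m \ge 2: &
u_0 = m, \quad u_1 = \frac{1}{2}m(m+2),
\quad u_2 = \frac{1}{2}m(m+2)(m+1)^2 .
\end{array}
$$
From the last listed value on, we have $g_{l+1} = 1/(u_l+1)$ and
$u_{l+1} = u_l(u_l+1)$. For $0 \le l \le n-3$, extend
$g_1,\ldots,g_l$ by $n-l$ equal entries to a vector with sum $1/m$
and let $B_l$ be the value of $m/P_{n-2}$ at this vector.
Explicitly,
$$
B_l \ = \ w_l \, \kappa(n-l,u_l),
\qquad\qquad
\kappa(j,u) \ := \ j^{j-2}u^{j-1},
$$
where $w_l = m/(g_1 \cdots g_l u_l)$. Here $w_1 = 2$, for $m=1$ we
have $w_2 = 3$, and $w_l = 1$ holds in all other cases.
\end{construction}

The proof of the next lemma adapts the variational method of
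Izhboldin and Kurliandchik~\cite{IzKu}, in the form used
in~\cite{AKN,AKLN,Ba}, to the stronger condition~$(C_1)$.

\begin{lemma}
\label{lem:min}
On $Y(n,m)$ we have $P_{n-2} > 0$ and
$m/P_{n-2} \le \max(B_0,\ldots,B_{n-3})$.
\end{lemma}

\begin{proof}
Condition $(C_1)$ is equivalent to $2y_1 \le mT_1$. Thus, $(C_k)$
and $P_k > 0$ imply $y_{k+1} > 0$, and we obtain inductively
$P_{n-2} > 0$. Let $y$ minimize $P_{n-2}$ on the compact set
$Y(n,m)$. Replacing the last three entries by their mean keeps us
in $Y(n,m)$, so these entries coincide. In particular, all $y_i$
are positive. Let $0 \le l \le n-3$ be minimal with
$y_{l+1} = \ldots = y_n$. If $l=0$, then $m/P_{n-2} = B_0$.
So assume $l \ge 1$.

We claim that $y_k = g_k$ holds for all $k < l$. Given $i<j \le l$
and a small $\delta>0$, replace $y_i,y_j$ by
$y_i+\delta,y_j-\delta$. For $k \ge j$, this strictly decreases
$P_k$ and preserves $T_k$. For $k<i$, both stay unchanged.
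Hence, by minimality, there is no pair $i<j \le l$ such that
\begin{itemize}
\item[$(*)$]
$i=1$ or $y_{i-1} > y_i$, moreover $y_j > y_{j+1}$, and $(C_k)$
is strict for $i \le k < j$.
\end{itemize}

Suppose that $y_k = y_{k+1}$ holds with $k \le n-3$. For $k \ge 2$,
we get $P_k \le y_{k+1} < T_k$, so $(C_k)$ is strict.
For $k=1$ and $m \ge 2$, we get $2y_1 < mT_1$, so $(C_1)$ is strict.
The only case in which $(C_k)$ can be an equality is therefore
$$
m \ = \ 1, \qquad k \ = \ 1, \qquad y_1 \ = \ y_2 \ = \ \tfrac{1}{3}.
$$
Set $e := 3$ if $m=1$ and $y_1=y_2=1/3$, and $e := 1$ otherwise.
Note that $e=3$ implies $y_2 > y_3$. The two ends of a maximal run
of at least two equal entries among $y_e,\ldots,y_l$ would
satisfy~$(*)$. Thus, these entries decrease strictly.
Now $(*)$, applied to the pair $k,k+1$, shows that $(C_k)$ is an
equality for $e \le k < l$. This proves the claim if $m \ge 2$ or
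$e=3$. If $m=e=1$, then equality in both $(C_1)$ and $(C_2)$ would
give $y_2 = 1/2 > y_1$. Hence $l \le 2$, and the claim holds as well.

From the claim we infer $T_{l-1} = 1/u_{l-1}$ and
$$
P_{n-2}
\ = \
g_1 \cdots g_{l-1} \, y_l
\left( \frac{T_{l-1}-y_l}{n-l} \right)^{n-l-2},
\qquad
\frac{T_{l-1}}{n-l+1} \ \le \ y_l \ \le \ g_l.
$$
The upper bound on $y_l$ is $(C_l)$, except for $m=1$ and $l=2$,
where it is $y_2 \le y_1$. The logarithm of the expression for
$P_{n-2}$ is concave in $y_l$. At the two ends of the interval, the
expression takes the values $m/B_{l-1}$ and $m/B_l$.
The assertion follows.
\end{proof}

\begin{proposition}
\label{prop:min}
Let $n \ge 4$ with $t_{n-3} \ge 6$ and $(n,m) \ne (5,2)$.
Then we have $m/P_{n-2} \le 2t_{n-2}^2$ on $Y(n,m)$.
\end{proposition}

\begin{proof}
We have to bound the numbers $B_l$. For $j \ge 5$ and $u \ge 1$,
we have
$$
\frac{\kappa(j-1,u(u+1))}{\kappa(j,u)}
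\ = \
\frac{(u+1)^{j-2}}{u} \cdot \frac{(j-1)^{j-3}}{j^{j-2}}
\ \ge \
\frac{2^{j-2}(j-1)^{j-3}}{j^{j-2}}
\ > \ 1.
$$
Indeed, the last fraction equals $128/125$ for $j=5$ and exceeds
$2^{j-2}/(3(j-1))$, which is greater than one, for $j \ge 6$.
Moreover, $16u^3 \le 2u^2(u+1)^2$ holds for $u \ge 6$.
Together, this gives
$$
\kappa(n-l,t_{l+1})
\ \le \
\kappa(4,t_{n-3})
\ \le \
2t_{n-2}^2,
\qquad
0 \le l \le n-4.
$$

Let $l \le n-4$. Then it suffices to show
$B_l \le \kappa(n-l,t_{l+1})$. The values in
Construction~\ref{constr:greedy} and the recursion yield
$u_l \le t_{l+1}$, which settles the cases with $w_l=1$.
For $l=1$, we use $u_1 \le \frac{3}{4}t_2$ and
$2(\frac{3}{4})^{n-2} \le 1$, valid due to $n \ge 5$.
For $m=1$ and $l=2$, we use $u_2 = \frac{1}{2}t_3$ and
$3 \le 2^{n-3}$.

Now let $l = n-3$. If $n=4$, then $m \ge 6$ and thus
$$
B_1 \ = \ \tfrac{3}{2}m^2(m+2)^2 \ \le \ 2m^2(m+1)^2 \ = \ 2t_2^2 .
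$$
If $n \ge 5$, then our assumptions give $l \ge 2$ for $m \ge 3$ and
$l \ge 3$ for $m \le 2$. Hence $B_l = 3u_l^2$, and it is enough to
verify $u_l/t_{l+1} \le 4/5$. This ratio does not increase along
the recursion. For $m=1$, $m=2$ and $m \ge 3$, the respective
initial values are
$$
\frac{u_3}{t_4} = \frac{30}{42},
\qquad
\frac{u_3}{t_4} = \frac{1332}{1806},
\qquad
\frac{u_2}{t_3} = \frac{(m+1)(m+2)}{2(m^2+m+1)},
$$
and each of them is at most $4/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Due to $d_1 \ge 2$, the vector $y$ from
Proposition~\ref{prop:prodsum} lies in $Y(n,m)$, and we have
$\vert \Phi \vert \le m/P_{n-2}$. So Proposition~\ref{prop:min}
leaves us with the case $n=5$, $m=2$.

In this case, we claim $y_2 \le 1/5$. Otherwise,
Proposition~\ref{prop:prodsum}~(1) gives $d_1,d_2 \le 2$, and
$d_1d_2 - a_{12}^2 > 0$ forces $a_{12} \le 1$. Then
$2r_1 \le r_2 + 2(S-r_1-r_2)$, which means $4y_1+y_2 \le 1$ and
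contradicts $y_1 \ge y_2 > 1/5$. Thus, $(y_1,y_2)$ lies in the
polygon
$$
y_2 \le y_1 \le \tfrac{1}{4},
\qquad
y_2 \le \tfrac{1}{5},
\qquad
y_1 + 4y_2 \ge \tfrac{1}{2}.
$$
We have $P_3 \ge \frac{1}{3}y_1y_2(\frac{1}{2}-y_1-y_2)$, and the
right hand side has a concave logarithm on the polygon.
At the vertices $(\frac14,\frac15)$, $(\frac15,\frac15)$,
$(\frac1{10},\frac1{10})$, $(\frac14,\frac1{16})$, it takes the
values $1/1200$, $1/750$, $1/1000$, $1/1024$. We conclude
$\vert \Phi \vert \le 2400 < 2 \cdot 42^2 = 2t_3^2$.
\end{proof}

\section{Classifying graphs with a large critical group}
\label{sec:classify}

Combining the preceding estimate with contraction, we arrive at
our main result. We use the arithmetical graphs
$\Gamma_1,\ldots,\Gamma_4$ from Construction~\ref{constr:extremal}.

\begin{theorem}
\label{thm:main}
Let $n \ge 4$ and $m \ge 1$ satisfy $t_{n-3} \ge 6$ and set
$t := t_{n-2}$. Let $\Gamma$ be an arithmetical $m$-graph with
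underlying graph $G$ and $r_1 \ge \ldots \ge r_n$.
\begin{enumerate}
\item
If $\vert \Phi \vert > 2t^2$, then the vertices $1,\ldots,n-3$ can
be contracted successively, each having $d_v=1$ at its turn.
The result is the Laplacian structure on a graph with three
vertices and edge multiplicities $a,b,c \le t$.
In particular, $\vert \Phi \vert = ab+bc+ca$.
\item
We have $\vert \Phi \vert \le 3t^2$, with equality if and only if
$\Gamma \cong \Gamma_1$.
\item
If $G \ne mK_n$, then $\vert \Phi \vert \le 3t^2-2t$, with equality
if and only if $\Gamma \cong \Gamma_2$.
\item
If $G = mK_n$ and $\Gamma \not\cong \Gamma_1$, then
$\vert \Phi \vert \le 2t^2$. Equality holds for $\Gamma_3$.
\item
The exponent of $\Phi$ is at most $3t^2-2t$.
Equality holds for $\Gamma_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show~(1). Theorem~\ref{thm:reduced} yields $d_1=1$.
Contracting the first vertex replaces $(n,m)$ by $(n-1,m(m+1))$.
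This preserves the critical group, the remaining entries of $r$,
the number $t$ and, as long as four vertices are left, the number
$t_{n-3}$. So we can repeat the argument until we reach an
arithmetical $t$-graph with three vertices. Then
Corollary~\ref{cor:three} and Example~\ref{ex:triangle} apply.

For~(2) to~(4), we may assume $\vert \Phi \vert > 2t^2$; note that
$3t^2-2t > 2t^2$. By~(1) and Construction~\ref{constr:contract},
the structure $\Gamma$ is determined by the numbered graph $G$.
Hence $G = mK_n$ implies $\Gamma = \Gamma_1$. In general, call
$\sum_{i<j}(m-a_{ij})$ the \emph{defect} of an $m$-graph and
consider the contraction $G'$ of the first vertex, regarded as an
$m(m+1)$-graph. If $a_{1j}=m$ holds for all $j$, then $G$ and $G'$
have the same defect. If $a_{1j}<m$ holds for some $j$, then
$a'_{jk} < m(m+1)$ holds for all $k \ne 1,j$, and $G'$ has defect at
least $n-2 \ge 2$. Applying this at each step, we see that for
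$G \ne mK_n$ the final graph has positive defect, whence
$$
ab+bc+ca \ \le \ t^2 + 2t(t-1) \ = \ 3t^2-2t.
$$
Equality means that the final defect is one. Going backwards, we
find that then $G$ arises from $mK_n$ by removing one edge between
two of the last three vertices. Thus $\Gamma \cong \Gamma_2$.

Finally, the critical group of $\Gamma_1$ has exponent $3t$, all
others are of order at most $3t^2-2t$, and that of $\Gamma_2$ is
cyclic. This proves~(5).
\end{proof}

Including the remaining small cases, the maximal order is given by
a single formula.

\begin{corollary}
\label{cor:all}
For all $n \ge 4$ and $m \ge 1$, the largest order of the critical
group of an arithmetical $m$-graph with $n$ vertices is
$\max(3t_{n-2}^2, \, 16t_{n-3}^3)$.
\end{corollary}

\begin{proof}
The two values are attained by $\Gamma_1$ and $\Gamma_4$.
For $t_{n-3} \ge 6$, Theorem~\ref{thm:main} gives the upper bound.
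In the other cases, arrange $r_1 \ge \ldots \ge r_n$.

Let $n=4$. If $d_1=1$, then contraction and
Corollary~\ref{cor:three} give $\vert \Phi \vert \le 3t_2^2$.
Otherwise, Lemma~\ref{lem:min} bounds $\vert \Phi \vert$ by the
maximum of $B_0 = 16m^3$ and $B_1 = \frac{3}{2}m^2(m+2)^2$.
We have $B_1 < B_0$ for $m=1$ and $B_1 < 3t_2^2$ for $m \ge 2$.

Let $n=5$ and $m=1$. If $d_1=1$, then contraction leads to the case
$n=4$, $m=2$, where the bound is $128$. Otherwise,
Lemma~\ref{lem:min} applies with $B_0=125$, $B_1=108$ and $B_2=81$.
\end{proof}

\section{Classifying trees with a large critical group}
\label{sec:trees}

In this section, we have $m=1$. It turns out that trees with $n+1$
vertices obey the bound for graphs with $n$ vertices, which is of
the order of the square root of what Theorem~\ref{thm:main} would
give for them.

\begin{theorem}
\label{thm:trees}
Let $n \ge 6$ and $t := t_{n-2}$. Consider an arithmetical
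structure on a tree with $n+1$ vertices such that
$\vert \Phi \vert > 2t^2$. Then the tree is a star, its center $v$
satisfies $d_v=1$, and contracting $v$ yields $\Gamma_1$.
In particular, $\vert \Phi \vert = 3t^2$.
Both $3t^2$ and $2t^2$ occur on the star.
\end{theorem}

The proof distinguishes whether or not some vertex can be
contracted. The following two statements cover these two cases.

\begin{lemma}
\label{lem:leaf}
If an arithmetical $1$-graph with $n \ge 6$ vertices has a vertex
with only one neighbour, then $\vert \Phi \vert \le 2t_{n-2}^2$.
\end{lemma}

\begin{proof}
Otherwise, we can perform the contractions of
Theorem~\ref{thm:main}~(1). Call a vertex $w$ of a $\mu$-graph
\emph{thin} if $a_{wj} \le \mu/2$ holds for all $j$.
After the first contraction, we have a $2$-graph with a thin vertex:
the given vertex is thin if it survives, and all vertices are thin
if it was contracted.

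For $\mu \ge 2$, contracting a vertex of a $\mu$-graph preserves the
existence of a thin vertex $w$. Indeed, if $w$ survives, then
$a_{wj}' \le \mu/2 + \mu^2/2$. If $w$ is contracted, then all
$a_{ij}'$ are at most $\mu + \mu^2/4 \le \mu(\mu+1)/2$.
So, with $t = t_{n-2}$, two of the final multiplicities $a,b,c$ are
at most $t/2$. This gives
$\vert \Phi \vert = ab+bc+ca \le \frac{5}{4}t^2$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:tree}
Consider an arithmetical structure on a tree with vertices
$0,1,\ldots,n$, where $n \ge 4$, such that
$r_0 \ge r_1 \ge \ldots \ge r_n$ and $d_i \ge 2$ for all $i$. Set
$$
S \ := \ r_1 + \ldots + r_n,
\qquad\qquad
y \ := \ (r_1/S, \ldots, r_n/S).
$$
Then we have $y \in Y(n,1)$ and $\vert \Phi \vert \le 1/P_{n-2}$.
\end{proposition}

\begin{proof}
Take $0$ as the root and denote by $p(i)$ the parent of $i \ge 1$.
The multiplicities of the children of the root sum up to
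$d_0r_0 \ge 2r_0$. In particular, $r_0 \le S$. On a tree, Lorenzini's
formula~\cite[Cor.~2.5]{Lo} says
$\vert \Phi \vert = \prod_i r_i^{\deg(i)-2}$, where $\deg(i)$ is the
number of neighbours of $i$. Thus,
$$
\vert \Phi \vert
\ = \
\frac{1}{r_0^2} \prod_{i=1}^n \frac{r_{p(i)}}{r_i}
\ \le \
\frac{r_0^{n-2}}{r_1 \cdots r_n}
\ \le \
\frac{1}{P_{n-2}}.
$$

We verify $(C_1)$. If $p(1) \ne 0$, then $S \ge 2r_0 + r_1$.
If $p(1)=0$, then the children of $1$ contribute $d_1r_1-r_0$ to
$S$, and we get $S \ge r_0+2r_1$. In both cases, $y_1 \le 1/3$.

Next observe that $d_i \le S/r_i$ holds for all $i \ge 1$.
Indeed, $d_ir_i$ is the sum of the multiplicities of the neighbours
of $i$. If $r_0$ occurs in this sum, then we bound it by the sum
over the children of the root, none of which is a neighbour of $i$.

We turn to $(C_k)$, where $2 \le k \le n-3$. Set
$R := r_{k+1} + \ldots + r_n$. If $R \ge r_k$, then
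$P_k \le y_k \le T_k$. So assume $R < r_k$. Let $U$ be the connected
component of $0$ in the subgraph induced on $\{0,\ldots,k\}$.
For $u \in U$, let $b_u$ be the sum of the $r_j$ over the neighbours
$j \notin U$ of $u$. Every such $j$ satisfies $j>k$ and has only one
neighbour in $U$. Hence the $b_u$ sum up to at most $R$.
The principal submatrix $M_U$ of $M$ sends $(r_u)_{u \in U}$ to
$(b_u)_{u \in U}$, and Cramer's rule gives
$$
r_0 \ \le \ r_0 \det(M_U) \ = \ \sum_{u \in U} c_ub_u,
\qquad\qquad
c_u \ := \ \adj(M_U)_{0u}.
$$
As $U$ is a tree, there is a unique path from $0$ to $u$.
Expanding the cofactor, we see that $c_u$ is the principal minor of
$M$ on the set $U_u$ of vertices of $U$ outside this path.
By Hadamard's inequality, $c_u \le \prod_{i \in U_u} d_i$.
Using $d_i \le S/r_i$, we obtain
$$
c_u \ \le \ \frac{r_w}{SP_k} \ \le \ \frac{r_0}{SP_k}
\qquad
\text{for every } w \in \{1,\ldots,k\} \setminus U_u.
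$$

Such a $w$ exists unless $U = \{0,\ldots,k\}$ and $u=0$.
If $U = \{0,\ldots,k\}$, then we choose a leaf $i \ne 0$ of $U$ and
estimate the terms for $0$ and $i$ together. We have
$$
2r_i \ \le \ d_ir_i \ = \ r_{p(i)} + b_i \ \le \ r_0 + b_i,
\qquad\qquad
b_0+b_i \ \le \ R \ < \ r_i.
$$
The first chain gives $c_0 \le (r_0+b_i)/(SP_k)$, and both together
give $b_0 + r_i \le r_0$. Taking $w=i$ in the bound for $c_i$, we
arrive at
$$
c_0b_0 + c_ib_i
\ \le \
\frac{r_0b_0 + (b_0+r_i)b_i}{SP_k}
\ \le \
\frac{r_0(b_0+b_i)}{SP_k}.
$$
Thus, in every case, $r_0 \le r_0R/(SP_k)$.
This means $P_k \le T_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Propositions~\ref{prop:tree} and~\ref{prop:min}, there is a
vertex $v$ with $d_v=1$. No two neighbours of $v$ are adjacent, so
contracting $v$ yields an arithmetical $1$-graph with $n$ vertices.
If some vertex has distance at least two from $v$, then a vertex of
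maximal distance from $v$ is a leaf and still has only one neighbour
after the contraction. This contradicts Lemma~\ref{lem:leaf}.
So the tree is a star with center $v$, the contraction is $K_n$, and
Theorem~\ref{thm:main}~(4) identifies the structure as $\Gamma_1$.
Conversely, $\Gamma_1$ and $\Gamma_3$ lift to the star by
Construction~\ref{constr:contract}.
\end{proof}

Since $t_{n-3}(1) \ge 6$ holds precisely for $n \ge 6$,
Theorems~\ref{thm:main} and~\ref{thm:trees} prove
Theorem~\ref{thm:intro}.

\section{Applications and tables}
\label{sec:appl}

We first state what the bounds mean for degenerate curves and for
fake weighted projective spaces. Then we estimate the number of
critical groups and list explicit values.

\begin{corollary}
Let $X$ be a smooth, projective, geometrically connected curve over
a complete discretely valued field with algebraically closed
residue field. Assume that a proper regular model of $X$ has the
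special fiber $r_1C_1 + \ldots + r_nC_n$, where $n \ge 4$,
$\gcd(r_1,\ldots,r_n)=1$ and $C_i \cdot C_j \le m$ for $i \ne j$.
Then the component group of the N\'eron model of the Jacobian of $X$
is of order at most $\max(3t_{n-2}^2, \, 16t_{n-3}^3)$.
\end{corollary}

\begin{proof}
The numbers $a_{ij} = C_i \cdot C_j$, $d_i = -C_i^2$ and $r_i$ define
an arithmetical $m$-graph. By Raynaud's theorem, its critical group
is isomorphic to the component group; see~\cite[Sec.~9.6]{BLR}.
Thus, Corollary~\ref{cor:all} applies.
\end{proof}

A \emph{fake weighted projective space} is a $\mathbb{Q}$-factorial
projective toric variety $Z$ of Picard number one. Its
\emph{multiplicity} is the order of the torsion part of $\Cl(Z)$.
In the following statement, the first value is the one found
in~\cite{AKLN,Ba}.

\begin{corollary}
\label{cor:toric}
Let $n \ge 6$ and $t := t_{n-2}(1)$. The two largest multiplicities
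of Gorenstein fake weighted projective spaces of dimension $n-1$ are
$3t^2$ and $2t^2$.
\end{corollary}

\begin{proof}
Let $Z$ be a fake weighted projective space of dimension $n-1$ and
$\omega_1,\ldots,\omega_n \in \Cl(Z)$ the classes of its invariant
prime divisors. The data arising this way are precisely the abelian
groups of rank one with $n$ elements, any $n-1$ of which generate
the group, and whose images $r_1,\ldots,r_n$ in the free quotient
$\ZZ$ are positive; see~\cite[Chap.~2]{ADHL}.
By~\cite[Prop.~3.4]{HHHS}, the variety $Z$ is Gorenstein if and only
if there are integers $b_i$ with
$$
\omega_1 + \ldots + \omega_n \ = \ b_i\omega_i,
\qquad i = 1,\ldots,n.
$$
The matrix of these relations is $M = \diag(b) - \one\one^{\top}$;
compare~\cite[Lemma~3.10]{HHHS} for surfaces and~\cite{Ni} for the
language of weight systems. It satisfies $Mr=0$ and thus defines an
arithmetical structure on $K_n$. The surjection
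$\coker(M) \to \Cl(Z)$ has a finite kernel, so the multiplicity of
$Z$ divides $\vert \Phi \vert$. By Theorem~\ref{thm:main}, it equals
$3t^2$ or is at most $2t^2$.

Conversely, take any arithmetical structure on $K_n$. The classes of
the canonical basis vectors in $\coker(M)$ satisfy the displayed
relations with $b_i = d_i+1$, and these show that any $n-1$ of them
generate. So they define a Gorenstein fake weighted projective space
of multiplicity $\vert \Phi \vert$. Apply this to $\Gamma_1$
and~$\Gamma_3$.
\end{proof}

The authors of~\cite{ADGL} also study how many different critical
groups occur on a star. To see that the growth is doubly
exponential, we use the following result of the recent
preprint~\cite{OA}, see also~\cite{BlDo}: there are constants
$C,b_0$ such that every fraction $a/b$ with $1 \le a < b$ and
$b \ge b_0$ is a sum of at most $C \log\log b$ unit fractions.
It enters only in the lower bound of the next statement.

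\begin{proposition}
There is a constant $c>0$ such that, for all large $n$, the critical
groups on $K_n$, and also those on the star with $n$ leaves, have at
least $\exp(\exp(cn))$ different orders. For $n \ge 6$, all connected
simple graphs with $n$ vertices together have at most $2^{2^{n+1}}$
critical groups up to isomorphism.
\end{proposition}

\begin{proof}
For $m=1$, induction gives $t_k + 1 \le 2^{2^{k-1}}$. So, by
Theorem~\ref{thm:main}, all orders in question are at most
$2^{2^n}$. As there are at most $N$ abelian groups of order $N$, the
second assertion follows.

Let $p > \max(b_0,3)$ be a prime with $3 + C\log\log p \le n$.
Expand $(p-3)/p$ into unit fractions and split terms via
$1/b = 1/(2b)+1/(2b)$ until there are $n-3$ of them. This yields
$1 = 1/b_1 + \ldots + 1/b_n$ with $b_1=b_2=b_3=p$, and hence an
arithmetical structure on $K_n$ with
$M = \diag(b) - \one\one^{\top}$. Modulo $p$, the first three rows
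of $M$ coincide. Thus $p$ divides $\vert \Phi \vert$.
The number of admissible primes grows doubly exponentially with $n$,
whereas each order has at most $2^n$ prime divisors.
This proves the first assertion for $K_n$, and
Construction~\ref{constr:contract} transfers it to the star.
\end{proof}

\begin{remark}
For connected simple graphs with $n = 3,4,5$ vertices,
Corollaries~\ref{cor:three} and~\ref{cor:all} give the maximal orders
$3$, $16$, $128$. The first values in the range of
Theorem~\ref{thm:intro} are the following:
$$
\begin{array}{c|r|r|r|r}
n & t & 3t^2 & 3t^2-2t & 2t^2
\\ \hline
6 & 42 & 5292 & 5208 & 3528
\\
7 & 1806 & 9784908 & 9781296 & 6523272
\\
8 & 3263442 & 31950161062092 & 31950154535208 & 21300107374728
\end{array}
$$
\end{remark}

\end{document}
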